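\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\wh{\widehat}

\begin{document}

\title[Triangles determined by planar sets]{Triangles determined by planar sets: a short proof of positive measure and a counterexample to bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Greenleaf and Iosevich makes two assertions about a compact set $E\subset\R^2$ of Hausdorff dimension $s>\frac74$. The first is that a Frostman measure gives mass $O(\epsilon^3)$ to the triples whose side lengths lie within $\epsilon$ of prescribed values. The second is that the congruence classes of triangles in $E$ have positive three-dimensional measure. We prove the second assertion in about a page, by Plancherel's theorem and the Cauchy--Schwarz inequality. The same argument gives the first assertion for almost every triangle. As originally stated, the first assertion is false for every $s\in(\frac74,2)$: we show that the sharp exponent at a prescribed non-degenerate triangle is $1+s$ rather than $3$.
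\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{F85} proved that the distances between the points of a compact set $E\subset\R^2$ form a set of positive length whenever $\dH(E)>\frac32$. A proof that $\dH(E)>1$ suffices, as conjectured, has recently been announced \cite{O26}. A distance records a pair of points up to congruence, and the corresponding object for triples is
$$T_2(E)=\big\{(|x-y|,|x-z|,|y-z|):x,y,z\in E\big\}\subset\R^3 .$$
This paper concerns the following question.

\medskip
\centerline{{\bf Q:} \it Which lower bounds on $\dH(E)$ force ${\mathcal L}^3(T_2(E))>0$?}
\medskip

A probability measure $\mu$ on $E$ induces a probability measure $\nu$ on $T_2(E)$ by
$$\int f\,d\nu=\iiint f(|x-y|,|x-z|,|y-z|)\,d\mu(x)\,d\mu(y)\,d\mu(z).$$
For $t\in\R^3$ put $Q(t,\epsilon)=t+[0,\epsilon]^3$. As in \cite{GI12}, call $\mu$ a {\it Frostman measure} on $E$ if $\mu(B(x,\delta))\lessapprox\delta^{\dH(E)}$ uniformly in $x$ (see Sec.~\ref{notation} for the notation). The main theorem of Greenleaf and Iosevich \cite[Theorem 1.1]{GI12} concerns compact sets $E\subset[0,1]^2$ with $\dH(E)>\frac74$. Its part (i) states that for every Frostman measure on $E$,
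\begin{equation}\label{cube}
\nu(Q(t,\epsilon))\lesssim\epsilon^3\quad\text{as }\epsilon\searrow0,
\end{equation}
which they also express as $\frac{d\nu}{dt}\in L^\infty$. Its part (ii), deduced there from part (i), states that ${\mathcal L}^3(T_2(E))>0$.

That theorem cannot be proved in its entirety, because {\it part (i) is false}, even if the constant in (\ref{cube}) is allowed to depend on $t$. We give a short proof of part (ii) at full strength, and we prove two corrected forms of part (i). Let $\Omega\subset\R^3$ be the open set of side lengths of non-degenerate triangles, and let $R(t)$ be the circumradius of the triangle $t\in\Omega$.

\begin{theorem}\label{main}
Let $E\subset\R^2$ be compact, with $\dH(E)>\frac74$.

\medskip
(i) Let $\mu$ be a Frostman measure on $E$, or any probability measure on $E$ with finite energy $I_{7/4}(\mu)$. Then $\nu$ is absolutely continuous, and
\begin{equation}\label{L2nu}
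\int_\Omega\Big(\frac{d\nu}{dt}\Big)^2\frac{dt}{R(t)}\lesssim I_{1/2}(\mu)\,I_{7/4}(\mu)^2<\infty .
\end{equation}
The estimate (\ref{cube}) holds for $\nu$-almost every $t$, with a constant depending on $t$.

\medskip
(ii) ${\mathcal L}^3(T_2(E))>0$.
\end{theorem}

The next result determines what is true at {\it every} non-degenerate triangle.

\begin{theorem}\label{sharp}
Let $\frac32<s<2$.

\medskip
(i) If $\mu$ is a Frostman measure on a compact set $E\subset\R^2$ of dimension $s$, then $\nu(Q(t,\epsilon))\lessapprox\epsilon^{1+s}$ for every $t\in\Omega$.

\medskip
(ii) There are a compact set $E\subset[0,1]^2$ of dimension $s$, a Frostman measure $\mu$ on $E$, and a fixed $t=(r,r,\sqrt2\,r)\in\Omega$ such that $\nu(Q(t,\epsilon))\gtrapprox\epsilon^{1+s}$. In particular,
$$\lim_{\epsilon\to0}\epsilon^{-3}\,\nu(Q(t,\epsilon))=\infty ,$$
so (\ref{cube}) fails, and $\nu$ does not have a bounded density on any neighborhood of $t$.
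\end{theorem}

Theorem \ref{main} is reduced to an $L^2$ estimate in Sec.~\ref{reduction}, and that estimate is proved in Sec.~\ref{estimate}. Theorem \ref{sharp} is proved independently in Sec.~\ref{sharpness}, where we also locate the gap in \cite{GI12}. We are not aware of an earlier counterexample to (\ref{cube}) in the range $s>\frac74$; the estimate is quoted as a sharp theorem in, e.g., \cite{DFG16}.

The closest earlier work is that of Greenleaf, Iosevich, Liu and Palsson \cite{GILP15}. Without using (\ref{cube}), they proved that ${\mathcal L}^3(T_2(E))>0$ when $\dH(E)>\frac85$, which to our knowledge is still the best threshold. Their proof has two stages. First, they cover the orthogonal group by $\epsilon$-balls in order to control an $L^2$ norm of $\nu$ by $\iint\nu_g(z)^3\,dz\,dg$, where $\nu_g$ is the image of $\mu\times\mu$ under $(x,y)\mapsto x-gy$. Second, they estimate this cubic integral using a Littlewood--Paley decomposition, $L^\infty$ and $L^2$ bounds for the pieces, and Wolff's theorem on circular averages \cite{W99}. Liu \cite{L17}, \cite[Appendix]{L19} later derived reductions of the first kind directly from the invariance of Haar measure.

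We owe to \cite{GILP15} the idea of averaging over rotations and seeking an $L^2$ bound, and the use of circular averages goes back to Mattila \cite{M87}. In fact, for smooth $\mu$ the quantity we estimate equals the cubic integral above, taken over $SO(2)$. The simplification comes from treating it as the squared $L^2$ norm of a single measure on $\R^4$, whose Fourier transform is explicit and symmetric in three frequencies. The covering argument, the measures $\nu_g$, the dyadic decomposition and the $L^\infty$ bounds then all become unnecessary, as do the bilinear operator and complex interpolation of \cite{GI12}. We do not need Wolff's theorem, but inserting it in one line of the proof recovers the exponent $\frac85$; see Remark \ref{wolff}.

\subsection{The combinatorial picture}
The obstruction to (\ref{cube}) is already visible in a finite grid. Identify $\R^2$ with $\mathbb C$, and let $P=q^{-1}\{1,\dots,q\}^2$, with $n=q^2$ large. There are $\approx n^2$ pairs $x,y\in P$ with $x\in[\frac13,\frac23]^2$ and $\frac18\le|x-y|\le\frac14$. For each of them, the point $x+i(y-x)$ also lies in $P$ and completes a right isosceles triangle. By pigeonholing $|x-y|$, for each $0<\delta<1$ there is an $r\in[\frac18,\frac14]$ such that $\gtrsim n^2\delta$ triples in $P$ have side lengths within $\delta$ of $(r,r,\sqrt2\,r)$.

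For $\delta=n^{-4/7-b}$ this gives $\gtrsim n^{10/7-b}$ triples. Thus, when $0<b<\frac1{14}$, the bound $O(n^{9/7+b})$ for approximately congruent triangles, derived from (\ref{cube}) in \cite[Sec.~6]{GI12}, does not hold uniformly in the triangle. The example has no bearing on the corresponding bound for exactly congruent triangles.

\subsection{Notation and standard facts}\label{notation}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\approx Y$ if also $Y\lesssim X$. For quantities depending on a scale $\delta\to0$, we write $X\lessapprox Y$, or $Y\gtrapprox X$, if $X\le C_\kappa\delta^{-\kappa}Y$ for every $\kappa>0$. The Fourier transform is $\wh\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$. We denote by $d\theta$ the Haar probability measure on $SO(2)$, and by $\sigma$ normalized arc length on the unit circle.

We use the following textbook facts. For $0<\alpha<2$, the energy of a compactly supported probability measure on $\R^2$ satisfies
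\begin{equation}\label{energy}
I_\alpha(\mu):=\iint|x-y|^{-\alpha}\,d\mu(x)\,d\mu(y)=c_\alpha\int|\wh\mu(\xi)|^2|\xi|^{\alpha-2}\,d\xi .
\end{equation}
If $\alpha<\dH(E)$, then $E$ carries a probability measure of finite $\alpha$-energy, and every Frostman measure on $E$ has finite $\alpha$-energy. For these statements see \cite[Chapters 8 and 12]{M95}. Finally, by \cite[Chapter VIII]{St93},
\begin{equation}\label{decay}
|\wh\sigma(\xi)|\lesssim|\xi|^{-1/2}.
\end{equation}

\section{Reduction to an $L^2$ estimate on $\R^4$}\label{reduction}

We describe a triangle by two of its edge vectors, rotated at random. Define a probability measure $M$ on $\R^2\times\R^2$ by
\begin{equation}\label{defM}
\int F\,dM=\int\!\!\iiint F\big(\theta(y-x),\theta(z-x)\big)\,d\mu(x)\,d\mu(y)\,d\mu(z)\,d\theta .
\end{equation}
Rotations preserve lengths, so $\nu$ is the image of $M$ under $\Phi(u,v)=(|u|,|v|,|u-v|)$. The following estimate is proved in the next section.

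\begin{theorem}\label{L2}
For every compactly supported probability measure $\mu$ on $\R^2$,
$$\iint|\wh M(\xi,\eta)|^2\,d\xi\,d\eta\lesssim I_{1/2}(\mu)\,I_{7/4}(\mu)^2 .$$
\end{theorem}

To deduce Theorem \ref{main}, let $\mu$ be a probability measure on $E$ with $I_{7/4}(\mu)<\infty$; one exists because $\dH(E)>\frac74$. Since $I_{1/2}(\mu)\le1+I_{7/4}(\mu)$, Theorem \ref{L2} and Plancherel's theorem show that $M$ has a density in $L^2(\R^4)$.

Write $\Phi(u,v)=t=(a,b,c)$, and let $\phi\in(0,\pi)$ be the angle between linearly independent vectors $u$ and $v$. For fixed $a,b$, the law of cosines gives $c\,dc=ab\sin\phi\,d\phi$, and the law of sines gives $c/\sin\phi=2R(t)$. By polar coordinates, the image of $du\,dv$ under $\Phi$ is therefore the measure $4\pi ab\,da\,db\,d\phi=8\pi R(t)\,dt$ on $\Omega$. Hence, for every Borel function $f\ge0$ on $\R^3$,
\begin{equation}\label{dual}
\int f\,d\nu=\int f\circ\Phi\,dM\le\|M\|_{L^2}\Big(8\pi\int_\Omega f(t)^2R(t)\,dt\Big)^{1/2}.
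\end{equation}
Taking $f$ to be the indicator of a null set shows that $\nu$ is absolutely continuous. As $\nu(T_2(E))=1$, part (ii) follows.

The bound (\ref{L2nu}) follows from (\ref{dual}) by duality. By the Lebesgue differentiation theorem, $\epsilon^{-3}\nu(Q(t,\epsilon))$ has a finite limit for ${\mathcal L}^3$-almost every $t$, and hence for $\nu$-almost every $t$. This proves part (i).

\section{Proof of the $L^2$ estimate}\label{estimate}

Put $\zeta=-\xi-\eta$. From (\ref{defM}), after replacing $\theta$ by $\theta^{-1}$, we have
$$\wh M(\xi,\eta)=\int\wh\mu(\theta\xi)\,\wh\mu(\theta\eta)\,\wh\mu(\theta\zeta)\,d\theta .$$
This expression is symmetric in $\xi,\eta,\zeta$, and each permutation of the three frequencies acts on $(\xi,\eta)$ as a linear map of determinant $\pm1$. At the cost of a factor of $3$, it therefore suffices to integrate $|\wh M|^2$ over the region where $|\zeta|\ge\max(|\xi|,|\eta|)$. In that region, expanding the square and using (\ref{decay}) gives
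\begin{equation}\label{circular}
\begin{aligned}
\int|\wh\mu(\theta\zeta)|^2\,d\theta&=\iint\wh\sigma\big(|\zeta|(x-y)\big)\,d\mu(x)\,d\mu(y)\\
&\lesssim I_{1/2}(\mu)\,|\zeta|^{-1/2}\le I_{1/2}(\mu)\,|\xi|^{-1/4}|\eta|^{-1/4},
\end{aligned}
\end{equation}
and so, by Cauchy--Schwarz in $\theta$,
$$|\wh M(\xi,\eta)|^2\lesssim I_{1/2}(\mu)\int\frac{|\wh\mu(\theta\xi)|^2}{|\xi|^{1/4}}\cdot\frac{|\wh\mu(\theta\eta)|^2}{|\eta|^{1/4}}\,d\theta .$$
Integrate the right side over all $\xi$ and $\eta$. The rotation disappears after a change of variables, and (\ref{energy}) yields
$$\iint|\wh M(\xi,\eta)|^2\,d\xi\,d\eta\lesssim I_{1/2}(\mu)\Big(\int|\wh\mu(\xi)|^2|\xi|^{-1/4}\,d\xi\Big)^2\approx I_{1/2}(\mu)\,I_{7/4}(\mu)^2 .$$
Theorem \ref{L2} is proved, and with it Theorem \ref{main}. \qed

\begin{remark}\label{wolff}
Wolff \cite{W99} proved that if $\mu$ is compactly supported and $I_\alpha(\mu)<\infty$ for some $1<\alpha<2$, then $\int|\wh\mu(\theta\zeta)|^2d\theta\lesssim|\zeta|^{-\gamma}$ for every $0<\gamma<\frac\alpha2$. If $\alpha>\frac85$, we may use this in (\ref{circular}) with $\gamma=\frac45$. The exponents $\frac14$ become $\frac25$, and the last integral becomes a multiple of $I_{8/5}(\mu)<\infty$. This gives the result of \cite{GILP15} that ${\mathcal L}^3(T_2(E))>0$ whenever $\dH(E)>\frac85$.
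\end{remark}

\section{Failure of the estimate (\ref{cube}) and the sharp exponent}\label{sharpness}

Both parts of Theorem \ref{sharp} use Falconer's estimate for a single distance \cite{F85}, whose usual proof we include.

\begin{lemma}\label{falconer}
If $\mu$ is a compactly supported probability measure on $\R^2$ and $0<\epsilon<r$, then
$$(\mu\times\mu)\{(x,y):r\le|x-y|\le r+\epsilon\}\lesssim r^{1/2}I_{3/2}(\mu)\,\epsilon .$$
\end{lemma}

\begin{proof}
Fix a non-negative $\rho\in C_0^\infty(\R^2)$ with $\rho\ge1$ on $B(0,2)$, and put
$$K(u)=\epsilon^{-2}\int\rho\big((u-r\omega)/\epsilon\big)\,d\sigma(\omega).$$
If $r\le|u|\le r+\epsilon$, then $B(u,2\epsilon)$ contains an arc of length $2\epsilon$ of the circle of radius $r$ about the origin, so $K(u)\ge(\pi r\epsilon)^{-1}$. The measure in question is therefore at most
$$\pi r\epsilon\iint K(x-y)\,d\mu(x)\,d\mu(y)=\pi r\epsilon\int|\wh\mu(\xi)|^2\,\wh\sigma(r\xi)\,\wh\rho(\epsilon\xi)\,d\xi .$$
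Since $\wh\rho$ is bounded, (\ref{decay}) and (\ref{energy}) finish the proof.
\end{proof}

\subsection{The upper bound}
Fix $t\in\Omega$ and let $\epsilon$ be small. Suppose that $(x,y,z)$ has side lengths $(a,b,c)\in Q(t,\epsilon)$. In orthonormal coordinates with $x=0$ and $y=(a,0)$, we have
$$z=\big(p,\pm\sqrt{b^2-p^2}\big),\qquad p=\frac{a^2+b^2-c^2}{2a}.$$
These are smooth functions of $(a,b,c)\in\Omega$. So, once $x$ and $y$ are fixed, $z$ is confined to two balls of radius $C_t\epsilon$, which have $\mu$-measure $\lessapprox\epsilon^s$. Since $s>\frac32$, Lemma \ref{falconer} shows that the admissible pairs $(x,y)$ have measure $\lesssim\epsilon$. This proves Theorem \ref{sharp} (i).

\subsection{The counterexample}
We repeat the grid of the introduction at a sequence of scales. Constructions of this type are classical; compare \cite{EV66,F85} and the example of Erdo\u gan and Iosevich in \cite[Sec.~4]{GILP15}.

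Let $\delta_k=2^{-k^2}$. For $j\in\{1,3\}$, define the digit sets
$$D^j_k=\{a+ib:\ a,b\in\Z,\ |a|,|b|\le j\,2^{sk}\}.$$
For any digits $d_l\in D^3_l$ we have
$$\sum_{l>k}\delta_l|d_l|\lesssim\sum_{l>k}2^{sl-l^2}\lesssim2^{-(2-s)k}\delta_k .$$
As $s<2$, we can fix $k_0\ge1$ so that, for every choice of digits,
\begin{equation}\label{tail}
\sum_{l>k}\delta_l|d_l|\le\tfrac14\delta_k\qquad\text{for all }k\ge k_0 .
\end{equation}
Define the compact sets
$$E_j=\Big\{\sum_{k>k_0}\delta_kd_k:\ d_k\in D^j_k\Big\},\qquad j=1,3,$$
and let $\mu_j$ be the distribution of this sum when the digits $d_k\in D_k^j$ are chosen independently and uniformly. Then $E_1\subset E_3\subset\{|x|\le\frac14\}$. If $d,d'\in D^1_k$, then $d+i(d'-d)\in D^3_k$. Consequently,
\begin{equation}\label{closed}
x,y\in E_1\quad\Longrightarrow\quad x+i(y-x)\in E_3 .
\end{equation}

\medskip
\noindent{\it The measure.} For $k>k_0$, the partial sums up to index $k$ lie in the lattice $\delta_k\Z[i]$. Different digit strings give different partial sums, by (\ref{tail}) applied at the first index where they differ. Thus $E_j$ splits into
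$$\prod_{k_0<l\le k}\#D^j_l=2^{sk^2+O(k)}=\delta_k^{-s}\,2^{O(k)}$$
pieces of equal $\mu_j$-measure, each lying within $\delta_k/4$ of its own point of $\delta_k\Z[i]$. A ball of radius $\delta_k$ meets $O(1)$ pieces, and it contains a whole piece if its center is in $E_j$. Now $\delta_k/\delta_{k+1}=2^{O(k)}$, and $2^{O(k)}\le C_\kappa\delta_k^{-\kappa}$ for every $\kappa>0$. It follows that, as $\delta\to0$ and uniformly in $x$,
\begin{equation}\label{regular}
\mu_j(B(x,\delta))\lessapprox\delta^s\quad(x\in\R^2),\qquad\quad
\mu_j(B(x,\delta))\gtrapprox\delta^s\quad(x\in E_j).
\end{equation}
The first bound gives $\dH(E_j)\ge s$, and the covering by pieces gives $\dH(E_j)\le s$. Hence
$$\mu=\tfrac12(\mu_1+\mu_3)$$
is a Frostman measure on the $s$-dimensional set $E=E_3$.

\medskip
\noindent{\it The triangle.} Let $\tau$ be the distribution of $|x-y|$ under $\mu_1\times\mu_1$. Since $I_{3/2}(\mu_1)<\infty$, we have $\tau(\{0\})=0$, and Lemma \ref{falconer} shows that $\tau$ is absolutely continuous. Its distribution function therefore has a finite, positive derivative at some $r>0$. For this $r$ and all small $\epsilon$,
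\begin{equation}\label{popular}
\tau\big([r+\tfrac\epsilon4,\,r+\tfrac\epsilon2]\big)\gtrsim\epsilon .
\end{equation}
Put $t=(r,r,\sqrt2\,r)$.

\medskip
\noindent{\it The lower bound.} Suppose that $x,y\in E_1$ and $r+\frac\epsilon4\le|x-y|\le r+\frac\epsilon2$. By (\ref{closed}), the point $w=x+i(y-x)$ lies in $E_3$. It satisfies $|x-w|=|x-y|$ and $|y-w|=\sqrt2\,|x-y|$. For every $z\in B(w,\frac\epsilon4)$ we then have
$$0\le|x-z|-r\le\tfrac34\epsilon,\qquad
0<\tfrac{\sqrt2-1}4\,\epsilon\le|y-z|-\sqrt2\,r\le\tfrac{2\sqrt2+1}4\,\epsilon<\epsilon .$$
So the side lengths of $(x,y,z)$ lie in $Q(t,\epsilon)$. Since $\mu\times\mu\times\mu\ge\frac18\,\mu_1\times\mu_1\times\mu_3$, we conclude from (\ref{regular}) and (\ref{popular}) that
$$\nu(Q(t,\epsilon))\ge\tfrac18\,\tau\big([r+\tfrac\epsilon4,\,r+\tfrac\epsilon2]\big)\,\inf_{w\in E_3}\mu_3\big(B(w,\tfrac\epsilon4)\big)\gtrapprox\epsilon^{1+s}.$$
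A translation places $E$ in $[0,1]^2$ without changing $\nu$. This proves Theorem \ref{sharp} (ii). \qed

\begin{remark}
The gap in \cite{GI12} occurs in Sec.~3 (we refer to the arXiv version). The bilinear estimate stated there as Theorem 3.1 is proved only for non-negative functions. It is then applied to a function $\mu^\delta_{-1/4}$ whose Fourier transform is a constant multiple of $|\xi|^{1/4}\wh\mu(\xi)\wh\rho(\delta\xi)$, where $\rho$ is a mollifier. This function is non-zero and has integral zero, so it changes sign and the bilinear estimate does not apply to it.
\end{remark}

\end{document}
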